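\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{coro}[te]{Corollary}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp criteria for anomalous aggregation]{Variable order subdiffusion, integral tests and sharp criteria for anomalous aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-Markov process governed by the $\alpha(x)$-fractional diffusion equation tends to gather where $\alpha$ is smallest. Savov and Toaldo proved this under structural assumptions on $\alpha$ and away from a critical case. Here necessary and sufficient conditions are obtained. For every Borel function $\alpha:\R\to(0,1)$ and every bounded Borel set, an explicit quantity decides whether the process aggregates in the set, leaves it or oscillates, both in probability and almost surely. The limit laws are identified, the critical case is included, and the Brownian motion may be replaced by a symmetric stable process of index larger than one. For the Brownian motion and $\alpha$ bounded away from $0$ and $1$, a test of Wiener type decides the almost sure behaviour of the time spent in an arbitrary Borel set. An example shows that the natural first moment test is not a necessary condition.
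\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subdiffusion in a disordered medium is often described by the variable order equation
\begin{equation}\label{eq:vo}
\partial_t^{\alpha(x)}q=\tfrac12\partial_x^2q ,
\end{equation}
where $\alpha(x)\in(0,1)$ is small where the traps are deep. Models of this kind go back to Chechkin et al.\ \cite{CGS}, and Fedotov and Falconer \cite{FF} observed that the mass accumulates at the minimum of $\alpha$. Savov and Toaldo \cite{ST} associated \eqref{eq:vo} with the process $X(t)=B(L(t))$. Here $B$ is a Brownian motion and $L$ is the inverse of a clock which runs as an $\alpha(y)$-stable subordinator while $B$ is at $y$. They studied, as $t\to\infty$, the quantities
\begin{equation}\label{eq:two}
O_t(A):=\frac1t\int_0^t1_A(X(s))\,ds\qquad\text{and}\qquad P(X(t)\in A).
\end{equation}

Their main result assumes that $0<\min\alpha\le\max\alpha<1$, that $\alpha$ has limits at $\pm\infty$, the smaller being $\alpha_\infty$, and that the low sublevel sets of $\alpha$ are bounded, with positive measure and null boundary. If $2\min\alpha<\alpha_\infty$, then $O_t(A)\to1$ a.s.\ for these sublevel sets. If $2\min\alpha>\alpha_\infty$, then $O_t(A)\to0$ a.s.\ for bounded sets. They proved that $P(X(t)\in A)\to1$ when, in addition to the first inequality, $\alpha$ jumps at its minimum, and they treated some unbounded sets of polynomial growth. The critical case was excluded. They expected that convergence of the first quantity in \eqref{eq:two} always entails convergence of the second, and that aggregation also occurs when $B$ is replaced by a stable process.

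A recent account of the subject is given by Bio\v{c}i\'c and Toaldo \cite{BT}. Fedotov and Han \cite{FH} derived, by formal Laplace inversion, the long-time density on a reflecting interval with monotone order. Kian et al.\ \cite{KSY,KSS} studied well-posedness and time asymptotics for equations like \eqref{eq:vo}, and Li and Han \cite{LH} studied first passage times. Yamato \cite{Ya} obtained generalized arcsine laws when one subordinator is assigned to each class of excursions. In our setting the clock also varies inside an excursion.

In this paper we give necessary and sufficient conditions. Let $\alpha:\R\to(0,1)$ be any Borel function and $D$ any bounded Borel set of positive measure. Put
\[
\theta(t)=\rho(t)\int_Dt^{-\alpha(y)}dy,\qquad\text{where $\rho=\rho(t)$ solves}\qquad \rho\int_{[-\rho,\rho]\setminus D}t^{-\alpha(y)}dy=1 .
\]
We prove in Theorem \ref{thm:bounded} that $P(X(t)\in D)\to1$ if and only if $\theta(t)\to\infty$, and that $P(X(t)\in D)\to0$ if and only if $\theta(t)\to0$. If $\essinf_D\alpha>0$, then
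\begin{align*}
O_t(D)\to1\text{ a.s.}&\iff\int_1^\infty\frac{dt}{t\,\theta(t)}<\infty,\\
O_t(D)\to0\text{ a.s.}&\iff\int_1^\infty\theta(t)\frac{dt}{t}<\infty .
\end{align*}
When both integrals diverge, $O_t(D)$ oscillates between $0$ and $1$. If $\essinf_D\alpha=0$, only the measure $dt/t$ has to be changed. The theorem also identifies the limit law of $O_t(D)$ and the law of $X(t)$ on $D$, and it holds for symmetric stable processes of index $\beta\in(1,2]$. For instance, in the critical case with $\alpha$ constant outside $D$, one has $O_t(D)\to0$ a.s.\ exactly when $1/(\alpha-\essinf\alpha)$ is integrable on $D$ (Corollary \ref{cor:critical}).

For unbounded sets we keep the Brownian motion and the assumption $0<\inf\alpha\le\sup\alpha<1$ of \cite{ST}, and we drop all the others. For every Borel set $A$, Theorem \ref{thm:general} gives a deterministic integral $J(A)$ such that, a.s.,
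\[
\lim_{t\to\infty}O_t(A)=0\ \text{ if }J(A)<\infty,\qquad \limsup_{t\to\infty}O_t(A)=1\ \text{ if }J(A)=\infty .
\]
It also characterizes the convergence of $P(X(t)\in A)$. Together the two theorems confirm both expectations of \cite{ST}. One might guess that $J(A)$ can be replaced by $\int^\infty P(X(t)\in A)\,dt/t$. This is true in regular media (Corollary \ref{cor:regular}) and false in general (Proposition \ref{prop:example}).

Several tools are borrowed. The resolvent formula in Lemma \ref{lem:laplace} is essentially that of \cite{ST}. Continuation of the resolvent to a sector was used for variable order equations in \cite{KSY}. Lemma \ref{lem:kac} is a version of Kac's estimate for strings \cite{Kac,KW}. The double Laplace transform method for occupation times is classical \cite{La,Wa}. The almost sure alternatives are modelled on the theorems of Kesten \cite{Ke} and Erickson \cite{Er} for random walks with undefined mean; see Aaronson et al.\ \cite{ATZ} for counterparts in ergodic theory. The main new step for arbitrary sets is the second moment estimate in Lemma \ref{lem:key}.

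\section{Construction of the process and excursion estimates}

\subsection{The time-changed process}
Let $M$ be the symmetric stable process on $\R$ with $\E e^{i\xi M_s}=e^{-s|\xi|^\beta/2}$, where $1<\beta\le2$. For $\beta=2$ it is a standard Brownian motion. Let $\alpha:\R\to(0,1)$ be Borel. Conditionally on $M$, let the points $(s,\Delta\sigma_s)$ form a Poisson random measure with intensity $ds\,\nu(dw,M_s)$, where
\[
\nu((w,\infty),y)=\frac{w^{-\alpha(y)}}{\Gamma(1-\alpha(y))},
\]
and let $\sigma_s=\sum_{s'\le s}\Delta\sigma_{s'}$. We abbreviate $\int_0^sV(M_{s'})ds'$ to $\int_0^sV(M)$. Then
\begin{equation}\label{eq:clock}
\E\big[e^{-\lambda\sigma_s}\mid M\big]=\exp\Big(-\int_0^s\lambda^{\alpha(M)}\Big),\qquad\lambda>0 .
\end{equation}
Taking $\lambda\to0$, $\lambda\to\infty$ and $\lambda=1$ shows that $\sigma$ is finite, strictly increasing and unbounded. As in \cite{ST}, put $L(t)=\inf\{s:\sigma_s>t\}$ and $X(t)=M(L(t))$. The process $X$ is right-continuous. It equals $M_s$ on $[\sigma_{s-},\sigma_s)$, and these intervals cover almost every $t$.

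We start $M$ at $0$. Since $M$ hits every point, a change of starting point only delays $X$ by a finite independent time, and so does not affect the limits below.

We write $|A|$ for Lebesgue measure, and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. The letter $C$ denotes constants. We set $V_t(y)=t^{-\alpha(y)}$ and
\begin{equation}\label{eq:pi}
\pi_t(A)=\frac1t\int_0^\infty e^{-s/t}P(X(s)\in A)\,ds=\int_0^\infty ve^{-v}\,\E O_{vt}(A)\,dv .
\end{equation}

\subsection{Excursions}
We use the excursion theory of \cite[Chapters IV and V]{Be}. Let $\ell^y_s$ be the jointly continuous occupation density of $M$, let $\tau$ be the inverse of $\ell^0$, and let $T_y$ be the hitting time of $y$. Let $n$ be the It\^o measure of the excursions $e$ from $0$, with lifetime $\zeta$. We mark each excursion with its own clock, again denoted by $\sigma$. The marked excursions form a Poisson point process, and \eqref{eq:clock} holds for them. By scaling,
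\[
n\big(\sup|e|>\rho\big)=\kappa\rho^{1-\beta},\qquad \E\,\ell^0_{T_y}=\kappa'|y|^{\beta-1}
\]
with finite constants $\kappa,\kappa'$. For the Brownian motion $\kappa=1$ and $\kappa'=2$.

For bounded Borel $V\ge0$ define
\[
u[V](y)=\E^y\exp\Big(-\int_0^{T_0}V(M)\Big),\qquad \Phi[V]=n\Big(1-e^{-\int_0^\zeta V(e)}\Big).
\]
The occupation measure of $n$ is Lebesgue measure. Since $M$ is symmetric, $n$ is invariant under time reversal \cite{GS}. Reversal and the Markov property give, for Borel $f\ge0$,
\begin{equation}\label{eq:occ}
n\Big(\int_0^\zeta f(e_s)e^{-\int_0^sV(e)}ds\Big)=\int_\R f\,u[V]\,dy .
\end{equation}
In particular $\Phi[V]=\int Vu[V]\,dy$. Since $u[V]$ decreases with $V$, we get
\begin{equation}\label{eq:mono}
\int_AVu[V]\,dy\le\Phi[1_AV]\le\int_AV\,dy .
\end{equation}
The functional $\Phi$ is increasing and subadditive. For a constant $v$ one has $\Phi[v]=\Phi[1]v^{1-1/\beta}$, and $\Phi[1]=\sqrt2$ if $\beta=2$.

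For locally integrable $f\ge0$ put
\[
\Cp[f]=\inf_{\rho>0}\max\Big\{\rho^{1-\beta},\int_{-\rho}^\rho f\,dy\Big\}.
\]
Unless $f=0$ a.e., the infimum is attained at the unique $\rho$ where the two terms agree. For any other $\rho$, $\Cp[f]$ lies between the two terms. Moreover $\Cp$ is increasing, and $\Cp[Kf]\le K\Cp[f]$ for $K\ge1$.

\begin{lem}\label{lem:kac}
For every bounded Borel $V\ge0$,
\begin{gather}
1-u[V](y)\le\kappa'|y|^{\beta-1}\Phi[V],\label{eq:flat}\\
(1+\kappa')^{-1}\Cp[V]\le\Phi[V]\le(1+\kappa)\,\Cp[V].\label{eq:kac}
\end{gather}
\end{lem}
\begin{proof}
We may assume that $V$ is not a.e.\ zero. By the exponential formula, $\E\int_0^\infty e^{-\int_0^sV(M)}d\ell^0_s=1/\Phi[V]$. Splitting the integral at $T_y$ gives $1/\Phi[V]\le\E\ell^0_{T_y}+u[V](y)/\Phi[V]$, which is \eqref{eq:flat}.

Choose $\rho$ with $\int_{-\rho}^\rho V=\rho^{1-\beta}=\Cp[V]$. Then $\Phi[V]\le n(\sup|e|>\rho)+\int_{-\rho}^\rho V$, which is the upper bound. By \eqref{eq:flat},
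\[
\Phi[V]\ge\int_{-\rho}^\rho Vu[V]\,dy\ge\big(1-\kappa'\rho^{\beta-1}\Phi[V]\big)\rho^{1-\beta},
\]
which is the lower bound.
\end{proof}

\begin{lem}\label{lem:laplace}
Let $\Lambda$ be a Borel function with values in a compact subset of $(0,\infty)$, and let $W(y)=\Lambda(y)^{\alpha(y)}$. For bounded Borel $g$,
\begin{align}
\E\int_0^\infty(g\Lambda)(X(t))\,e^{-\int_0^t\Lambda(X)}dt&=\E\int_0^\infty(gW)(M_s)\,e^{-\int_0^sW(M)}ds\label{eq:lap}\\
&=\frac1{\Phi[W]}\int_\R gWu[W]\,dy.\notag
\end{align}
In particular, with $u_t:=u[V_t]$,
\begin{equation}\label{eq:piformula}
\pi_t(A)=\frac{\int_AV_tu_t\,dy}{\int_\R V_tu_t\,dy}.
\end{equation}
\end{lem}
\begin{proof}
The integral under the first expectation equals
\[
\sum_sg(M_s)\exp\Big(-\sum_{s'<s}\Lambda(M_{s'})\Delta\sigma_{s'}\Big)\big(1-e^{-\Lambda(M_s)\Delta\sigma_s}\big).
\]
The compensation and exponential formulas, applied conditionally on $M$, give the first equality. The same formulas for the excursion process, together with \eqref{eq:occ}, give the second. For \eqref{eq:piformula} take $\Lambda=1/t$.
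\end{proof}

\section{From the resolvent to the long-time behaviour}

\subsection{One-dimensional distributions}
We first show that the law of $X(t)$ is Lipschitz in $\log t$ for the total variation distance.

\begin{lem}\label{lem:lip}
Suppose that $\sup\alpha<1$ or that $A$ is bounded. There is $C<\infty$ such that, for all Borel $E\subset A$ and $t,t'\ge1$,
\[
|P(X(t)\in E)-P(X(t')\in E)|\le C|\log(t/t')| .
\]
\end{lem}
\begin{proof}
Let $I=\R$ in the first case, and let $I=(-\rho,\rho)\supset A$ in the second. Let $g$ be continuous with compact support in $I$ and $|g|\le1$. Write the Laplace transform of $q(t)=\E g(X(t))$ as $F(\lambda)/\lambda$. We claim that $F$ extends analytically to a sector $|\arg\lambda|<\omega$, with $\omega>\pi/2$, and that there
\begin{equation}\label{eq:sector}
|F(\lambda)|\le C(1+|\lambda|)^{1/2},
\end{equation}
where $\omega$ and $C$ do not depend on $g$.

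If $\oa:=\sup\alpha<1$, choose $\omega\in(\pi/2,\pi)$ with $\omega\oa<\pi/2$. In the sector, $\operatorname{Re}\lambda^{\alpha(y)}\ge\cos(\omega\oa)|\lambda|^{\alpha(y)}$. So the middle expression in \eqref{eq:lap}, with $W=\lambda^\alpha$, is analytic and bounded by $1/\cos(\omega\oa)$.

In the second case take $\omega=3\pi/4$. Let $\mathcal E$ be the Dirichlet form of $M$ on the complex space $H=H^{\beta/2}(\R)$, and let $Q_\lambda(f,h)=\mathcal E(f,h)+\int\lambda^\alpha f\bar h\,dy$. The form $Q_{|\lambda|}$ defines an equivalent norm on $H$. All contributions to $Q_\lambda(f,f)$ have argument between $0$ and $\arg\lambda$, so
\[
|Q_\lambda(f,f)|\ge\cos(3\pi/8)\,Q_{|\lambda|}(f,f).
\]
Evaluation at $0$ is continuous on $H$ because $\beta>1$. The Lax--Milgram lemma therefore gives $f_\lambda\in H$, analytic in $\lambda$, with $Q_\lambda(f_\lambda,h)=\overline{h(0)}$ for all $h\in H$. For $\lambda>0$ the Feynman--Kac formula identifies $f_\lambda$ with the Green function $u[\lambda^\alpha]/\Phi[\lambda^\alpha]$ in \eqref{eq:lap}. Hence $\int g\lambda^\alpha f_\lambda\,dy$ is the required extension of $F$.

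By the Cauchy--Schwarz inequality, $|h(0)|^2\le Q_{|\lambda|}(h,h)/\Phi[|\lambda|^\alpha]$ for $h\in H$. Taking $h=f_\lambda$ and using $|f_\lambda(0)|=|Q_\lambda(f_\lambda,f_\lambda)|$, we obtain $Q_{|\lambda|}(f_\lambda,f_\lambda)\le C/\Phi[|\lambda|^\alpha]$. Thus, by \eqref{eq:kac},
\[
|F(\lambda)|^2\le\frac{C\int_I|\lambda|^\alpha dy}{\Phi[|\lambda|^\alpha]}\le C\max\Big\{1,\rho^{\beta-1}\int_I|\lambda|^\alpha dy\Big\},
\]
and \eqref{eq:sector} follows.

Now fix $\omega'\in(\pi/2,\omega)$. Let $\Gamma_t$ consist of the arc $|\lambda|=1/t$, $|\arg\lambda|\le\omega'$, and the two outgoing rays of arguments $\pm\omega'$. Put
\[
\tilde q(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}F(\lambda)\frac{d\lambda}\lambda .
\]
By \eqref{eq:sector}, $|\tilde q(t)|\le C(1+t^{-1/2})$, and $|\tilde q'(t)|\le C/t$ for $t\ge1$. By Fubini's and Cauchy's theorems, $\tilde q$ has Laplace transform $F(\lambda)/\lambda$. As $q$ is right-continuous, $q=\tilde q$ on $(0,\infty)$. Taking the supremum over $g$ bounds the total variation on $I$.
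\end{proof}

\begin{prop}\label{prop:tauber}
Suppose that $\sup\alpha<1$ or that $A$ is bounded. Let $t_j\to\infty$ and let $E_j\subset A$ be Borel. If $\pi_{vt_j}(E_j)\to p$ for every $v>0$, then $P(X(t_j)\in E_j)\to p$. In particular, the statements
\[
P(X(t)\in A)\to p,\qquad \E O_t(A)\to p,\qquad \pi_t(A)\to p
\]
are equivalent.
\end{prop}
\begin{proof}
Let $q_j(v)=P(X(vt_j)\in E_j)$. By Lemma \ref{lem:lip}, every subsequence has a further subsequence converging locally uniformly on $(0,\infty)$ to a continuous function. The Laplace transform of $q_j$ is $\lambda^{-1}\pi_{t_j/\lambda}(E_j)$, which tends to $p/\lambda$. So every such limit equals $p$, and $q_j(1)\to p$. The remaining implications follow by averaging and \eqref{eq:pi}.
\end{proof}

\subsection{Occupation times}
We use two standard facts. The first is L\'evy's extension of the Borel--Cantelli lemma: an increasing adapted process with jumps at most $1$ and its compensator have finite limits on the same event, up to a null set. The second is a comparison principle. Let $f\ge0$ be non-increasing and finite on $[1,\infty)$, and let $0\le U_1\le CU_2$ be non-decreasing and right-continuous. Then
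\begin{equation}\label{eq:compare}
\int_1^\infty f\,dU_2<\infty\implies\int_1^\infty f\,dU_1<\infty .
\end{equation}
To see this, write $f$ as a mixture of indicators of intervals starting at $1$.

\begin{lem}\label{lem:dich}
Let $N=\int_0^\infty1_A(M_s)(1+\sigma_s)^{-\alpha(M_s)}ds$. Almost surely on $\{N<\infty\}$ one has $O_t(A)\to0$. If $\sup_A\alpha<1$, then almost surely on $\{N=\infty\}$ one has $\limsup_{t\to\infty}O_t(A)=1$.
\end{lem}
\begin{proof}
We have $\int(1\wedge w/z)\,\nu(dw,y)=z^{-\alpha(y)}/\Gamma(2-\alpha(y))\le2z^{-\alpha(y)}$. Hence, on $\{N<\infty\}$,
\[
\sum_s1_A(M_s)\Big(1\wedge\frac{\Delta\sigma_s}{1+\sigma_{s-}}\Big)<\infty .
\]
Only finitely many terms equal $1$, so the series also converges without the truncation. It then dominates $\int_0^\infty1_A(X(t))(1+t)^{-1}dt$, and Kronecker's lemma gives $O_t(A)\to0$.

For $K\ge1$ and $y\in A$ we have $\nu((Kz,\infty),y)\ge z^{-\alpha(y)}/(K\Gamma(1-\sup_A\alpha))$. So on $\{N=\infty\}$ there are infinitely many $s$ with $M_s\in A$ and $\Delta\sigma_s>K(1+\sigma_{s-})$. At the corresponding times $t=\sigma_s$, which tend to infinity, $O_t(A)\ge K/(K+1)$.
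\end{proof}

For $z\ge1$ and a marked excursion define
\[
N_z=\int_0^\zeta1_A(e_s)(z+\sigma_s)^{-\alpha(e_s)}ds,\qquad k_A(z)=n(1\wedge N_z).
\]
The function $k_A$ is finite and non-increasing. Let
\[
r(t)=1/\Cp[V_t].
\]
This function is continuous and increases to infinity.

\begin{prop}\label{prop:test}
If $\int_1^\infty k_A\,dr<\infty$, then $O_t(A)\to0$ a.s. If the integral diverges and $\sup_A\alpha<1$, then $\limsup_{t\to\infty}O_t(A)=1$ a.s. Moreover,
\begin{equation}\label{eq:kbounds}
\int_AV_z\,u[2V_z]\,dy\le k_A(z)\le2\,\Phi[1_AV_z].
\end{equation}
\end{prop}
\begin{proof}
The process $S_v=\sigma_{\tau(v)}$ is a subordinator with Laplace exponent $\Phi[\lambda^\alpha]$. By \cite[Proposition III.1]{Be} and \eqref{eq:kac}, its potential measure satisfies $U([0,t])\asymp1/\Phi[V_t]\asymp r(t)$.

The variable $N$ is the sum, over the excursions at local times $v$, of the finite quantities $N_{1+S_{v-}}$. Truncating the terms at $1$ does not affect convergence. Hence, a.s., $N<\infty$ if and only if $G_\infty<\infty$, where
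\[
G_v=\int_0^vk_A(1+S_{v'})\,dv' .
\]
For $z\ge1$ and $z'\ge0$ we have $N_{z+z'}\ge N_z/(1+z')$, and therefore
\begin{equation}\label{eq:shift}
(1+z')^{-1}k_A(z)\le k_A(z+z')\le k_A(z).
\end{equation}
By \eqref{eq:shift} and \eqref{eq:compare}, $\E G_\infty=\int k_A(1+z)U(dz)$ is finite if and only if $\int_1^\infty k_A\,dr$ is finite.

Suppose that $\E G_\infty=\infty$. Monotonicity of $k_A$ and independence of increments give $\E G_v^2\le2(\E G_v)^2$. The Paley--Zygmund inequality yields $P(G_v\ge\frac12\E G_v)\ge\frac18$, so $P(G_\infty=\infty)\ge\frac18$. By \eqref{eq:shift} this is a tail event of the increments of $S$, so it has probability one. Lemma \ref{lem:dich} now gives the first two assertions.

The upper bound in \eqref{eq:kbounds} follows from $N_z\le\int_0^\zeta(1_AV_z)(e)$ and $1\wedge x\le2(1-e^{-x})$. For the lower bound, use $z^{-\alpha}e^{-\sigma_s/z}\le(z+\sigma_s)^{-\alpha}\le z^{-\alpha}$ to get
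\[
1\wedge N_z\ge1-e^{-N_z}\ge\int_0^\zeta(1_AV_z)(e_s)\,e^{-\sigma_s/z}\,e^{-\int_0^sV_z(e)}\,ds .
\]
Then integrate by means of \eqref{eq:clock} and \eqref{eq:occ}.
\end{proof}

\section{Necessary and sufficient conditions for anomalous aggregation}

\subsection{Bounded sets}
In this subsection $\alpha:\R\to(0,1)$ is an arbitrary Borel function, $1<\beta\le2$, and $D$ is a bounded Borel set with $|D|>0$. Put $a=\essinf_D\alpha\in[0,1)$ and
\[
m(t)=\int_DV_t\,dy,\qquad c(t)=\Cp[1_{D^c}V_t],\qquad\theta(t)=\frac{m(t)}{c(t)} .
\]
For $\beta=2$ this is the function $\theta$ of the Introduction. We also use
\[
\psi(t)=\Phi[1_{D^c}V_t]\asymp c(t),\qquad\gamma_t(dy)=\frac{1_D(y)\,t^{-\alpha(y)}}{m(t)}\,dy .
\]
As $t\to\infty$, $\gamma_t(\alpha>a+\varepsilon)\to0$ for every $\varepsilon>0$. Consequently, for every $v>0$,
\begin{equation}\label{eq:rv}
m(vt)/m(t)\to v^{-a},\qquad\|\gamma_{vt}-\gamma_t\|_{TV}\to0 .
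\end{equation}
Define the measure
\begin{equation}\label{eq:eta}
\eta(dt)=-\frac{dm(t)}{m(t)}=\Big(\int\alpha\,d\gamma_t\Big)\frac{dt}t .
\end{equation}
It lies between $a\,dt/t$ and $dt/t$.

\begin{lem}\label{lem:pert}
Let $V$ run through bounded positive Borel functions with $\Phi[V]\to0$. Then $u[V]\to1$ uniformly on $D$, and
\[
\int_DVu[V]\,dy\sim\int_DV\,dy,\qquad\int_{D^c}Vu[V]\,dy\sim\Phi[1_{D^c}V].
\]
\end{lem}
\begin{proof}
The first two statements follow from \eqref{eq:flat}. They imply $\int_DV\to0$. Put $V'=1_DV$ and $V''=1_{D^c}V$. By the Markov property and \eqref{eq:occ},
\[
\Phi[V]-\Phi[V'']=n\Big(\int_0^\zeta V'(e_s)e^{-\int_0^sV(e)}e^{-\int_s^\zeta V''(e)}ds\Big)=\int V'u[V]u[V'']\,dy .
\]
Therefore
\[
\int V''u[V]\,dy=\Phi[V'']-\int V'u[V]\,\big(1-u[V'']\big)\,dy .
\]
By \eqref{eq:flat} the last integral is at most $C\Phi[V'']\int_DV$.
\end{proof}

For $0\le a<1$ and $0\le p\le1$, Lamperti's law $\mathcal L_{a,p}$ \cite{La,Wa} is the law of a variable $\xi\in[0,1]$ with
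\begin{equation}\label{eq:lamperti}
\E\frac1{\lambda+\mu\xi}=\frac{p(\lambda+\mu)^{a-1}+(1-p)\lambda^{a-1}}{p(\lambda+\mu)^a+(1-p)\lambda^a},\qquad\lambda,\mu>0 .
\end{equation}
It has mean $p$, and it is a Bernoulli law when $a=0$.

\begin{te}\label{thm:bounded}
For every Borel $\alpha:\R\to(0,1)$, every $\beta\in(1,2]$ and every bounded Borel set $D$ with $|D|>0$, the following hold as $t\to\infty$.
\begin{enumerate}
\item $P(X(t)\in D)\to1$ if and only if $\theta(t)\to\infty$, and $P(X(t)\in D)\to0$ if and only if $\theta(t)\to0$.
\item $P(X(t)\in D)$ converges if and only if $O_t(D)$ converges in law, and this happens if and only if $m(t)/(m(t)+\psi(t))$ has a limit $p$. In that case the limit law of $O_t(D)$ is $\mathcal L_{a,p}$, and
\begin{equation}\label{eq:tv}
\sup_{E\subset D}\big|P(X(t)\in E)-p\,\gamma_t(E)\big|\to0 .
\end{equation}
\item If $I_1:=\int_1^\infty\theta^{-1}d\eta<\infty$, then $O_t(D)\to1$ a.s. Otherwise $\liminf O_t(D)=0$ a.s.
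\item If $I_0:=\int_1^\infty\theta\,d\eta<\infty$, then $O_t(D)\to0$ a.s. Otherwise $\limsup O_t(D)=1$ a.s.
\end{enumerate}
If $a>0$, then $\eta(dt)$ may be replaced by $dt/t$.
\end{te}
\begin{proof}
\emph{Proof of (1) and (2).} By dominated convergence $\Phi[V_t]\to0$. Lemma \ref{lem:pert} and \eqref{eq:piformula} give
\begin{equation}\label{eq:pid}
\Phi[V_t]\sim m(t)+\psi(t),\qquad\sup_{E\subset D}\Big|\pi_t(E)-\frac{m(t)}{m(t)+\psi(t)}\gamma_t(E)\Big|\to0 .
\end{equation}
If $P(X(t)\in D)$ converges, or if $O_t(D)$ converges in law, then $\pi_t(D)$ converges by \eqref{eq:pi}. Hence so does $m/(m+\psi)$.

Conversely, let $m/(m+\psi)\to p$. Take $t_j\to\infty$ and $E_j\subset D$, and pass to a subsequence along which $\gamma_{t_j}(E_j)\to p'$. By \eqref{eq:rv} and \eqref{eq:pid}, $\pi_{vt_j}(E_j)\to pp'$ for all $v>0$. Proposition \ref{prop:tauber} now gives \eqref{eq:tv}. Since $\psi\asymp c$, this also proves (1).

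If $p\in\{0,1\}$, then $O_t(D)\to p$ in mean. Let $0<p<1$, so that $\psi\sim p^{-1}(1-p)m$. Apply Lemma \ref{lem:laplace} with $\Lambda=(\lambda+\mu1_D)/t$ and $g=1/(t\Lambda)$. By Lemma \ref{lem:pert} and \eqref{eq:rv},
\[
\int_DWu[W]\,dy\sim(\lambda+\mu)^am(t),\qquad\int_{D^c}Wu[W]\,dy\sim\frac{1-p}p\lambda^am(t).
\]
Hence $\int_0^\infty e^{-\lambda v}\,\E e^{-\mu vO_{vt}(D)}dv$ converges to the right side of \eqref{eq:lamperti}, which equals $\int_0^\infty e^{-\lambda v}\,\E e^{-\mu v\xi}dv$. The functions $v\mapsto\E e^{-\mu vO_{vt}(D)}$ are $\mu$-Lipschitz, so they converge pointwise to $\E e^{-\mu v\xi}$. Taking $v=1$ completes the proof of (2).

\emph{Proof of (4).} By \eqref{eq:pid} we have $r\asymp1/(m+c)$ on $[1,\infty)$. By Fubini's theorem, $I_0<\infty$ if and only if $\int_1^\infty m\,d(1/c)<\infty$. This is in turn equivalent to $\int_1^\infty m\,dr<\infty$. Indeed, one direction is \eqref{eq:compare}. For the other, $\int_1^\infty m\,dr<\infty$ and $m\downarrow0$ force $mr\to0$. Then $r\asymp1/c$, and \eqref{eq:compare} applies again.

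If $I_0<\infty$, we conclude by Proposition \ref{prop:test}, since $k_D\le2m$. If $I_0=\infty$, let $D'=D\cap\{\alpha\le(1+a)/2\}$. By \eqref{eq:kbounds} and Lemma \ref{lem:pert}, $k_{D'}(t)\ge(1+o(1))m(t)$. Proposition \ref{prop:test} gives $\limsup O_t(D')=1$ a.s.

\emph{Proof of (3).} We have $I_1=\int_1^\infty c\,d(1/m)$. If $I_1<\infty$, then $k_{D^c}\le2\psi$, $r\le C/m$ and \eqref{eq:compare} show that $\int_1^\infty k_{D^c}\,dr<\infty$. Hence $O_t(D^c)\to0$ a.s.

Suppose that $I_1=\infty$. Since $\alpha$ may approach $1$ off $D$, we argue directly. Write $\sigma_{\tau(v)}=Y_v+Z_v$, where $Y$ collects the jumps made while $M\notin D$ and $Z$ the others. Then $Y$ is a driftless subordinator whose L\'evy measure $\Pi$ satisfies $\psi(t)=\int(1-e^{-w/t})\Pi(dw)$. The function $1/m$ is regularly varying of index $a<1$, and $d(1/m)\le dt/(tm(t))$. By Karamata's theorem,
\[
\int_1^\infty(1-e^{-w/t})\,d(1/m)(t)\le\begin{cases}Cw,&w\le1,\\ C/m(w),&w>1.\end{cases}
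\]
Thus $I_1=\infty$ implies $\int_1^\infty\Pi(dw)/m(w)=\infty$. For each $\varepsilon>0$, the number of $v$ with $\Delta Y_v>1$ and $v\,m(\Delta Y_v)<\varepsilon$ is Poisson with infinite mean. So there is a sequence $v_j\to\infty$, measurable with respect to $Y$, such that $v_jm(Y_{v_j})\to0$ a.s.

By the generalized second Ray--Knight theorem \cite{EKMRS}, the processes $\ell^y_{\tau(1)}+\frac12\mathsf g_y^2$ and $\frac12(\mathsf g_y+\sqrt2)^2$, $y\in\R$, have the same law. Here $\mathsf g$ is an independent multiple of a fractional Brownian motion of index $(\beta-1)/2$. Hence $\E\sup_{y\in D}\ell^y_{\tau(1)}<\infty$. Subadditivity and the strong law of large numbers give $\sup_{y\in D}\ell^y_{\tau(v)}=O(v)$ a.s. The processes $Y$ and $Z$ are independent given $M$, so
\[
\E\big[1-e^{-Z_{v_j}/Y_{v_j}}\mid M,Y\big]\le\int_DY_{v_j}^{-\alpha(y)}\ell^y_{\tau(v_j)}\,dy=O\big(v_jm(Y_{v_j})\big)\to0\quad\text{a.s.}
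\]
By Fatou's lemma, $\liminf_jZ_{v_j}/Y_{v_j}=0$ a.s. Finally, $O_t(D)=Z_v/(Y_v+Z_v)$ at $t=\sigma_{\tau(v)}$.
\end{proof}

For $\beta=2$ the next result contains the main theorem of \cite{ST}. It adds convergence in probability without any jump of $\alpha$.

\begin{coro}\label{cor:noncritical}
Let $\alpha_*=\essinf_\R\alpha$.
\begin{enumerate}
\item Suppose that $\alpha_*<(1-1/\beta)\liminf_{|y|\to\infty}\alpha(y)$. For all small $\varepsilon>0$, the set $D=\{\alpha<\alpha_*+\varepsilon\}$ satisfies $O_t(D)\to1$ a.s., and $\|P(X(t)\in\cdot)-\gamma_t\|_{TV}\to0$.
\item Suppose that $\alpha_*>(1-1/\beta)\min\{\limsup_{y\to\infty}\alpha(y),\limsup_{y\to-\infty}\alpha(y)\}$. For every bounded Borel set $D$, $O_t(D)\to0$ a.s.\ and $P(X(t)\in D)\to0$.
\end{enumerate}
\end{coro}
\begin{proof}
In (1), $D$ is bounded and $m(t)=t^{-\alpha_*+o(1)}$. Choose $b$ with $(1-1/\beta)b>\alpha_*$ such that $\alpha\ge b$ outside a compact set. By subadditivity, $\psi(t)\le Ct^{-\alpha_*-\varepsilon}+\Phi[t^{-b}]$. So $\theta$ grows at least like a power of $t$.

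In (2) we may take $D$ to be an interval, and $m(t)\le|D|t^{-\alpha_*}$. Choose $b$ with $(1-1/\beta)b<\alpha_*$ such that $\alpha\le b$ on a half-line. Taking $\rho=t^{b/\beta}$ shows that $c(t)\ge\frac12t^{-(1-1/\beta)b}$ for large $t$. So $\theta$ decays at least like a power of $t$.
\end{proof}

The profile $\gamma_t$ agrees to leading order with the one derived in \cite{FH}. Suppose, in case (1), that $\alpha$ is $C^2$ with a unique minimum at $y_0$ and $\alpha''(y_0)>0$. Laplace's method then shows that $\sqrt{\log t}\,(X(t)-y_0)$ is asymptotically centred normal with variance $1/\alpha''(y_0)$.

We turn to the critical case.

\begin{coro}\label{cor:critical}
Suppose that $\alpha=b$ on $D^c$ and $a=(1-1/\beta)b$. Put $l=|\{\alpha=a\}|$ and $p=l/(l+\Phi[1])$. Then $P(X(t)\in D)\to p$, the law of $O_t(D)$ converges to $\mathcal L_{a,p}$, and $\liminf O_t(D)=0$ a.s. Moreover, a.s.,
\[
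\limsup_{t\to\infty}O_t(D)=\begin{cases}0&\text{if }\displaystyle\int_D\frac{dy}{\alpha(y)-a}<\infty,\\[1ex] 1&\text{otherwise.}\end{cases}
\]
\end{coro}
\begin{proof}
Since $\Phi[t^{-b}]-|D|t^{-b}\le\psi(t)\le\Phi[t^{-b}]$, we have $\psi(t)\sim\Phi[1]t^{-a}$. Also $t^am(t)=\int_Dt^{a-\alpha(y)}dy\to l$. Hence $\theta(t)\asymp t^am(t)$ is bounded, and $I_1=\infty$. Finally, $I_0$ is comparable to $\int_D\int_1^\infty t^{a-\alpha(y)-1}dt\,dy=\int_D(\alpha(y)-a)^{-1}dy$.
\end{proof}

Thus, at a smooth critical minimum with $l=0$, the process leaves $D$ in probability, and yet $\limsup O_t(D)=1$ a.s.

\begin{os}\rm
In the critical case the rate of convergence of $\alpha$ at infinity matters too. Let $\beta=2$ and $\delta>0$. Let $\alpha=b/2$ on a large interval $D=[-K,K]$, and $\alpha(y)=b+\delta\log\log|y|/\log|y|$ outside. With $\rho=t^{b/2}(\log t)^{\delta/b}$ one has $V_t(\rho/2)\asymp V_t(\rho)\asymp\rho^{-2}$, and $V_t$ increases with $|y|$ off $D$. So $c(t)\asymp1/\rho$ and $\theta(t)\asymp(\log t)^{\delta/b}$. Hence $P(X(t)\in D)\to1$ for all $\delta>0$, while $O_t(D)\to1$ a.s.\ if and only if $\delta>b$.
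\end{os}

\subsection{Arbitrary sets}
From now on $M$ is a Brownian motion and
\begin{equation}\label{eq:H}
0<\ua:=\inf\alpha\le\sup\alpha<1 .
\end{equation}
The number $r=r(t)$ now solves $r\int_{-r}^rt^{-\alpha(y)}dy=1$. The function $u_t$ is the bounded continuous solution of
\[
\tfrac12u''=t^{-\alpha(y)}u\ \text{ on }\R\setminus\{0\},\qquad u(0)=1 .
\]
It decreases with $|y|$ and increases with $t$. For a Borel set $A$ define
\begin{equation}\label{eq:J}
w_t(y)=\int_t^\infty s^{-\alpha(y)}u_s(y)\frac{ds}s,\qquad J(A)=\int_1^\infty\Cp[1_Aw_t]\,dr(t).
\end{equation}
The monotonicity of $u_t$ in $t$ gives
\begin{equation}\label{eq:w}
V_tu_t\le w_t\le V_t/\ua .
\end{equation}

\begin{lem}\label{lem:key}
For all Borel $A$ and $z\ge1$ one has $k_A(z)\asymp\Cp[1_Aw_z]$, with constants depending only on $\ua$.
\end{lem}
\begin{proof}
We may assume that $|A|>0$. Write $u^\lambda=u[\lambda^\alpha]$. For $E\subset A$ put
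\[
\Xi_E=\int_0^\zeta1_E(e_s)\int_0^\infty e^{-\lambda(z+\sigma_s)}\lambda^{\alpha(e_s)}\frac{d\lambda}\lambda\,ds .
\]
The inner integral is $\Gamma(\alpha(e_s))(z+\sigma_s)^{-\alpha(e_s)}$, so $N_z\le\Xi_A\le N_z/\ua$. By \eqref{eq:clock} and \eqref{eq:occ},
\[
n(\Xi_E)=\int_E\tilde w\,dy,\qquad\tilde w(y)=\int_0^\infty e^{-\lambda z}\lambda^{\alpha(y)}u^\lambda(y)\frac{d\lambda}\lambda .
\]
The part $\lambda\le1/z$ of the last integral lies between $e^{-1}w_z$ and $w_z$. The remaining part is at most $V_zu_z\le w_z$. Thus $\tilde w\asymp w_z$.

Choose $\rho$ such that $E=A\cap[-\rho,\rho]$ satisfies
\[
h:=n(\Xi_E)=1/\rho=\Cp[1_A\tilde w].
\]
It remains to show that $n(1\wedge\Xi_A)\asymp h$. The upper bound is immediate:
\[
n(1\wedge\Xi_A)\le n(\sup|e|>\rho)+n(\Xi_E)=2h .
\]
By the Cauchy--Schwarz inequality, $h^2\le n(1\wedge\Xi_E)\,n(\Xi_E+\Xi_E^2)$. So the lower bound follows once we prove
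\begin{equation}\label{eq:second}
n(\Xi_E^2)\le Ch .
\end{equation}

Let $g^\mu$ be the Green function of the Brownian motion killed at $0$ and at rate $\mu^{\alpha}$. Ordering the two time variables and using \eqref{eq:clock}, the Markov property and \eqref{eq:occ}, we find
\begin{equation}\label{eq:square}
n(\Xi_E^2)=2\iint e^{-(\lambda+\mu)z}\int_E\int_E\lambda^{\alpha(y)}u^{\lambda+\mu}(y)\,g^\mu(y,y')\,\mu^{\alpha(y')}\,dy'\,dy\,\frac{d\lambda}\lambda\frac{d\mu}\mu .
\end{equation}
Put $b(\lambda)=\int_E\lambda^\alpha u^\lambda dy$, so that $h=\int_0^\infty e^{-\lambda z}b(\lambda)\,d\lambda/\lambda$.

\emph{The region $\lambda\le2\mu$.} The integral $\int g^\mu(y,y')\mu^{\alpha(y')}dy'$ is a killing probability, hence at most $1$. Also $u^{\lambda+\mu}\le u^\mu$ and $\int_0^{2\mu}\lambda^{\alpha-1}d\lambda\le2\mu^\alpha/\ua$. This region therefore contributes at most $4h/\ua$.

\emph{The region $\lambda>2\mu$.} Let $\phi^\mu$ be the solution of
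\[
\phi^\mu(y)=y+2\int_0^y(y-x)\mu^{\alpha(x)}\phi^\mu(x)\,dx,\qquad y\ge0,
\]
and define $\phi^\mu\ge0$ on the negative half-line by the mirror-image equation. For $0<y\le y'$ one has $g^\mu(y,y')=g^\mu(y',y)=2\phi^\mu(y)u^\mu(y')$. The same formula holds on the negative half-line with $|y|\le|y'|$, and $g^\mu$ vanishes for points of opposite signs. Since $\phi^\mu$ increases and $u^\mu$ decreases with $|y|$, we get
\begin{equation}\label{eq:green}
g^\mu(y,y')\le2\phi^\mu(y)u^\mu(y')\qquad\text{for all }y,y' .
\end{equation}
Iterating the integral equation shows that $\phi^\mu\le\phi^{\lambda/2}$. Inserting this and $\mu^\alpha\le(2\mu/\lambda)^{\ua}(\lambda/2)^\alpha$ in the equation gives
\begin{equation}\label{eq:phi}
\phi^\mu(y)\le|y|+(2\mu/\lambda)^{\ua}\phi^{\lambda/2}(y).
\end{equation}
On $(0,\infty)$ the Wronskian $u^\lambda(\phi^{\lambda/2})'-(u^\lambda)'\phi^{\lambda/2}$ is non-negative and starts from $1$. Its derivative is $-2(\lambda^\alpha-(\lambda/2)^\alpha)u^\lambda\phi^{\lambda/2}$. Arguing likewise on the other half-line, we obtain
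\begin{equation}\label{eq:wronski}
\int_\R\lambda^\alpha u^\lambda\phi^{\lambda/2}dy\le K:=(1-2^{-\ua})^{-1}.
\end{equation}
Now use $u^{\lambda+\mu}\le u^\lambda$ and \eqref{eq:green}--\eqref{eq:wronski}. The contribution of this region to \eqref{eq:square} is at most
\[
4\int_0^\infty e^{-\mu z}b(\mu)\int_{2\mu}^\infty e^{-\lambda z}\Big(\rho\,b(\lambda)+K(2\mu/\lambda)^{\ua}\Big)\frac{d\lambda}\lambda\frac{d\mu}\mu\le4h\Big(\rho h+\frac K{\ua}\Big).
\]
As $\rho h=1$, this proves \eqref{eq:second}.
\end{proof}

\begin{te}\label{thm:general}
Let $M$ be a Brownian motion, let $\alpha$ be a Borel function satisfying \eqref{eq:H}, and let $A\subset\R$ be any Borel set.
\begin{enumerate}
\item $P(X(t)\in A)\to p$ if and only if
\[
\frac{\int_At^{-\alpha(y)}u_t(y)\,dy}{\int_\R t^{-\alpha(y)}u_t(y)\,dy}\to p .
\]
In particular, whenever $O_t(A)$ converges in law, $P(X(t)\in A)$ converges to the mean of the limit.
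\item Exactly one of the following holds:
\begin{itemize}
\item $J(A)<\infty$, and $O_t(A)\to0$ a.s.;
\item $J(A^c)<\infty$, and $O_t(A)\to1$ a.s.;
\item $J(A)=J(A^c)=\infty$, and a.s.\ $\liminf O_t(A)=0$ and $\limsup O_t(A)=1$.
\end{itemize}
\end{enumerate}
\end{te}
\begin{proof}
Part (1) is Proposition \ref{prop:tauber} combined with \eqref{eq:piformula}. For (2), apply Proposition \ref{prop:test} and Lemma \ref{lem:key} to $A$ and to $A^c$, and use $O_t(A)+O_t(A^c)=1$.
\end{proof}

The test simplifies when the spatial scale $r(t)$ has no long plateaus.

\begin{coro}\label{cor:regular}
One has
\begin{equation}\label{eq:sandwich}
\frac16\int_1^\infty\pi_t(A)\frac{dr(t)}{r(t)}\le J(A)\le2\int_1^\infty\pi_t(A)\frac{dt}t .
\end{equation}
If there is $K>1$ such that $r(Kt)\ge2r(t)$ for all large $t$, then
\[
O_t(A)\to0\text{ a.s.}\iff\int_1^\infty\pi_t(A)\frac{dt}t<\infty\iff\int_1^\infty P(X(t)\in A)\frac{dt}t<\infty .
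\]
\end{coro}
\begin{proof}
By \eqref{eq:kac}, $1/3\le r(t)\Phi[V_t]\le2$. The upper bound follows from $\Cp[f]\le\int f$, Fubini's theorem and \eqref{eq:piformula}.

By \eqref{eq:occ}, $\int_{|y|>\rho}V_tu_t\,dy\le n(\sup|e|>\rho)=1/\rho$ for every $\rho$. Together with \eqref{eq:w} this gives
\[
H(t):=\Cp[1_Aw_t]\ge\Cp[1_AV_tu_t]\ge\frac12\int_AV_tu_t\,dy\ge\frac{\pi_t(A)}{6r(t)},
\]
and the lower bound follows.

The function $H$ is non-increasing, and $r(Kt)\le Kr(t)$. Under the extra assumption we therefore have, for large $j$,
\[
\int_{K^j}^{K^{j+1}}\pi_t(A)\frac{dt}t\le CH(K^j)r(K^j)\le2C\int_{K^{j-1}}^{K^j}H\,dr .
\]
This proves the first equivalence. The second follows from the identity
\[
\int_1^\infty\pi_t(A)\frac{dt}t=\int_0^\infty P(X(s)\in A)\frac{1-e^{-s}}s\,ds .\qedhere
\]
\end{proof}

\begin{os}\rm
By \eqref{eq:mono} and \eqref{eq:kac}, $\pi_t(E)\le6\,\Cp[1_EV_t]/\Cp[V_t]$ for every Borel $E$. When this ratio decays like a power of $t$, both quantities in \eqref{eq:two} tend to zero for $E$.

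This covers the unbounded sets of \cite{ST}. There $\alpha$ attains its minimum $a$ on a set $A$ with $|A\cap[-\rho,\rho]|\asymp\rho^\delta$, where $0\le\delta<1$, and $a':=\essinf_{A^c}\alpha>a$. Off $A$ the order has limits at $\pm\infty$, the smaller being $b$. Then
\[
\Cp[1_AV_t]\asymp t^{-a/(1+\delta)},\qquad\Cp[1_{A^c}V_t]=t^{-\min\{a',b/2\}+o(1)},
\]
which gives the threshold $b=2a/(1+\delta)$.

At the threshold, suppose that $\alpha=b$ off $A$. Then $r(t)\asymp t^{b/2}$, and $u_t\ge1/2$ on $|y|\le r(t)/8$ by \eqref{eq:flat}. So $\pi_t(A)$ and $\pi_t(A^c)$ stay away from zero. By \eqref{eq:sandwich}, the oscillating alternative of Theorem \ref{thm:general} holds.
\end{os}

Finally, the assumption on $r$ in Corollary \ref{cor:regular} cannot be removed. In the example below the traps in $A$ are rarely reached in time to matter, but then they hold the particle over many time scales.

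\begin{prop}\label{prop:example}
There are a function $\alpha:\R\to\{\frac14,\frac34\}$ and a union of intervals $A$ such that $O_t(A)\to0$ a.s.\ and $\int_1^\infty P(X(t)\in A)\,dt/t=\infty$.
\end{prop}
\begin{proof}
Let $d_k=e^{k(k+1)}$ and
\[
A=\bigcup_{k\ge1}\big[k^2d_k,\,k^2d_k+e^{k^2}\big],\qquad F=\bigcup_{k\ge1}[-2d_k,-d_k].
\]
Put $\alpha=1/4$ on $A\cup F$ and $\alpha=3/4$ elsewhere.

Suppose that $r=r(t)\in[2d_k,2d_{k+1}]$. Then $1=r\int_{-r}^rV_t\ge rd_kt^{-1/4}$. Using \eqref{eq:w} and taking $\rho=(k+1)^2d_{k+1}$ in the definition of $\Cp$, we get
\[
\tfrac14\Cp[1_Aw_t]\le\Cp[1_AV_t]\le\frac1{(k+1)^2d_{k+1}}+\frac{2e^{-k}}r .
\]
The integral of the right side over $r\in[2d_k,2d_{k+1}]$ is at most $2(k+1)^{-2}+4(k+1)e^{-k}$. Hence $J(A)<\infty$, and $O_t(A)\to0$ a.s.

Now let $k$ be large and $10\,d_kd_{k-1}\le t^{1/4}\le d_ke^{k^2}$. Since $|(A\cup F)\cap[-d_k,d_k]|\le4d_{k-1}$, we have $d_k\int_{-d_k}^{d_k}V_t\le1$. So $r(t)\ge d_k$ and $\Phi[V_t]\le2/d_k$. Taking $\rho=2k^2d_k$ shows that $\Cp[1_AV_t]\ge1/(2k^2d_k)$. On $(0,\infty)$ the function $u_t$ depends only on the restriction of $V_t$ to that half-line. Thus, by \eqref{eq:mono} and \eqref{eq:kac},
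\[
\int_AV_tu_t\,dy\ge\Phi[1_{(0,\infty)}V_t]-\Phi[t^{-3/4}]\ge\frac1{6k^2d_k}-\sqrt2\,d_k^{-3/2}\ge\frac1{7k^2d_k}.
\]
Hence $\pi_t(A)\ge1/(14k^2)$ on this range of $t$. These ranges are disjoint, and the $k$-th has measure $4(k-\log10)$ for $dt/t$. Therefore $\int_1^\infty\pi_t(A)\,dt/t=\infty$, and the last identity in the proof of Corollary \ref{cor:regular} completes the argument.
\end{proof}

\begin{os}\rm
For unbounded sets, the assumptions $\beta=2$ and $\inf\alpha>0$ enter only through the evaluation of $k_A$ in Lemma \ref{lem:key}. If merely $\sup\alpha<1$, Theorem \ref{thm:general} remains true for all $\beta\in(1,2]$, with the less explicit integral $\int_1^\infty k_A\,dr$ in place of $J(A)$. We do not give a criterion for general unbounded sets when $\sup\alpha=1$.
\end{os}

\end{document}
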